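# The second-order term for building spanning graphs in the semirandom graph process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastos, Collares, Erde, Kang, Schmid and Sorkin proved that every $n$-vertex graph of maximum degree $\Delta$ can be built in $(1+o_\Delta(1))\Delta n/2$ rounds of the semirandom graph process. We determine the order of the error term. For $\Delta_0\le\Delta\le cn$, where $\Delta_0$ and $c$ are absolute constants, the number of rounds needed in the worst case is
$$\frac{\Delta n}{2}+\Theta\Big(\log\Delta+\sqrt{\min\{\Delta\log\Delta,\ \log n\}}\Big)\,n .$$
We also show that $e(H)+O(n\log\Delta)$ rounds suffice to build any such graph $H$ in the semirandom tree process.

## 1. Introduction

In the *semirandom graph process* [3], Builder starts with the empty graph on $[n]$. In each round he is offered a uniformly random vertex, independently of the past, and may add one edge at that vertex. He wants to build a copy of a given $n$-vertex graph $H$ of maximum degree at most $\Delta=\Delta(n)$. We write *whp* for "with probability tending to 1 as $n\to\infty$". Logarithms are natural.

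**Previous results.** Answering a question of Alon, Ben-Eliezer, Gishboliner, Hefetz and Krivelevich [2] showed that whp $(3+o_\Delta(1))\Delta n/2$ rounds suffice, and that $(1+o(1))\Delta n/2$ rounds suffice if $\Delta=\omega(\log n)$.

Anastos, Collares, Erde, Kang, Schmid and Sorkin [1, Theorem 1.2] proved the bound $(1+o_\Delta(1))\Delta n/2$ for all $\Delta$. Their proof gives an excess over $\Delta n/2$ of $O(\Delta^{0.99}n)$ for $\Delta\le\log n\log\log n$, and of $O(n\sqrt{\Delta\log n})$ for larger $\Delta$. To our knowledge this is the best previous bound; see also the recent account in [8].

In the other direction, a $\Delta$-regular graph needs $\Delta n/2$ rounds. As noted in [2], the minimum-degree results of [3] force an excess of $\Omega_\Delta(n)$ for fixed $\Delta$.

**New results.** Put
$$g=g(n,\Delta)=\log\Delta+\sqrt{\min\{\Delta\log\Delta,\ \log n\}} .$$

**Theorem 1.** *There is an absolute constant $C$ such that, for every $2\le\Delta<n$ and every $n$-vertex graph $H$ of maximum degree at most $\Delta$, Builder can whp build a copy of $H$ within $\Delta n/2+Cgn$ rounds.*

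**Theorem 2.** *There are absolute constants $c,\Delta_0>0$ such that, for every $\Delta_0\le\Delta\le cn$, some $n$-vertex graph $H$ of maximum degree at most $\Delta$ has the following property. Whatever Builder's strategy, whp his graph contains no copy of $H$ after $\Delta n/2+cgn$ rounds.*

So, in the range of Theorem 2, the worst-case excess over $\Delta n/2$ has the following order.

| Range | Excess |
|---|---|
| $\Delta\le \log n/\log\log n$, including fixed $\Delta$ | $n\sqrt{\Delta\log\Delta}$ |
| $\log n/\log\log n\le\Delta\le e^{\sqrt{\log n}}$ | $n\sqrt{\log n}$ |
| $\Delta\ge e^{\sqrt{\log n}}$ | $n\log\Delta$ |

In particular, the best possible $o_\Delta(1)$ in the main theorem of [1] is $\Theta(\sqrt{(\log\Delta)/\Delta})$.

In the *semirandom tree process* of Burova and Lichev [5], Builder instead picks one edge of a uniformly random spanning tree of $K_n$ in each round. The bound $(1+o_\Delta(1))\Delta n/2$ was proved for this process in [1, Theorem 1.3]. We improve it as well.

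**Theorem 3.** *In the semirandom tree process, for every $2\le\Delta<n$, Builder can whp build any given $n$-vertex graph $H$ of maximum degree at most $\Delta$ within $e(H)+O(n\log\Delta)$ rounds.*

Thus, for large fixed $\Delta$, the two processes have second-order terms of different orders.

**Methods.** Repairing an embedding by swapping vertices is an idea of [2]. From [1] we take two further ideas: using offers to both ends of the edges needed for a swap, and finishing with repair phases of geometrically decreasing length.

The upper bound has two new ingredients. One is a multiscale scheme that balances work between neighbours (Lemma 4). The other is the simultaneous repair of a whole group of defects (Lemma 5).

For the lower bound we take $H$ to be a blow-up of an expander. Near the end of the process its embedding is almost determined. We then show that some local defect survives every attempt to repair it.

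## 2. Conventions

By passing to subsequences, we assume that $\Delta$ is constant or tends to infinity. We also assume that $\Delta$ exceeds a large absolute constant. In Theorems 1 and 3 this only changes the constants. Implicit constants are absolute.

Besides the Chernoff and bounded-differences inequalities [7], we use the negative association of bin loads [6].

**(NA)** *Throw balls independently into bins, each ball with its own distribution. Let $f_1,\dots,f_k$ be nonnegative functions of the loads of pairwise disjoint sets of bins, all nondecreasing or all nonincreasing. Then $\mathbb E\prod f_i\le\prod\mathbb E f_i$.*

In particular, a sum of indicators of this kind satisfies the Chernoff bounds, and its variance is at most its mean.

## 3. The upper bound

We let the rounds occur at the times of a Poisson process of rate $n$, which Builder can simulate. Each vertex is then offered according to its own independent Poisson clock of rate 1. Time $\tau=O(\Delta)$ whp contains $\tau n+o(n\log\Delta)$ rounds. So it suffices to finish in time $\Delta/2+O(g)$. Throughout this section
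$$t=\lceil 10^5g\rceil,\qquad \alpha=1/4000 .$$
If $\Delta$ is constant then $t$ is eventually constant. Otherwise $t\to\infty$.

Builder maintains a bijection $V(H)\to[n]$, and we give a vertex of $H$ and its current image the same name. Distances and neighbourhoods refer to $H$. *Swapping* two vertices means exchanging their images. A *defect set* is a set $F\subseteq V(H)$ meeting every edge of $H$ whose image has not been built. Builder has won when $\varnothing$ is a defect set.

*Helpers* for $F$ are vertices at distance at least 3 from $F$ and from each other. One can choose $m$ helpers greedily whenever
$$(|F|+m)(\Delta^2+1)\le n. \tag{1}$$

### 3.1 Balancing the work

**Lemma 4.** *In time $\Delta/2+400t$, without swapping, Builder can produce a random defect set $F$ such that*
$$\mathbb P(U\subseteq F)\le e^{-\alpha t|U|}\qquad\text{for all }U\subseteq V(H)\text{ with }1\le|U|\le t .$$
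*The strategy makes independent random choices at each vertex. Whether $v\in F$ depends only on the clocks and choices within distance $\log\Delta$ of $v$.*

**Proof.** Using Euler tours, orient $H$ so that all in-degrees and out-degrees are at most $\lceil\Delta/2\rceil$. Put $d=\lceil\Delta/2\rceil+100t$. Add dummy arcs, which have no head, so that every vertex has exactly $d$ out-arcs.

Let $J$ be least with $2^{J-1}t\ge\sqrt{dt}$. Then $2\le J\le\log\Delta$. For $1\le j\le J$ put $b_j=2^{J-j}t$, and let
$$\ell=2\sum_{j=1}^Jb_j<8\sqrt{dt}\le0.8d,\qquad b_0=d-\ell,\qquad T_j=b_{j-1}+b_j .$$
We have $T_1\le d$, $\sqrt{dt}\le b_1\le d/5$, and $T_j=3b_j$ for $j\ge2$. Hence
$$\sum_{j=1}^JT_j=d-t,\qquad t\le T_j\le2^{1-j}d,\qquad b_j^2\ge tT_j/3. \tag{2}$$

*The strategy.* For each $j\in[J]$, each vertex $v$ samples its *$j$-th list*, consisting of $2b_j$ independent uniformly random out-arcs of $v$. Let $\rho_v$ be the number of entries, over all lists of $v$, that repeat an earlier entry. Then $b_0+\rho_v$ out-arcs of $v$ are unlisted. Declare $b_0$ of them to be the *duties* of $v$ for phase 1, and postpone the other $\rho_v$.

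To *process* an arc, $v$ spends one offer on adding the corresponding edge. The offer is spent even if the arc is a dummy or the edge is already present.

For $j\in[J]$, phase $j$ lasts time $T_j$. In it, $v$ first processes its duties and then the entries of its $j$-th list, in order. At the end of the phase, unprocessed duties are abandoned. Each unprocessed non-dummy list entry becomes a duty of its *head* for phase $j+1$.

Phase $J+1$ lasts time $300t$. In it, each vertex processes its duties and its postponed arcs, and abandons whatever remains at the end.

Let $F$ be the set of vertices that ever abandon an arc. Every unbuilt edge was abandoned by one of its ends, so $F$ is a defect set. The bound on the time follows from (2). The locality statement holds because duties travel along one edge per phase.

*The recursion.* Let $X_v^j$ be the number of offers to $v$ in phase $j$. Let $M_v^{j-1}$ be its number of duties for that phase, so $M_v^0=b_0$. The number of unprocessed entries of its $j$-th list is
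$$Y_v^j=\min\{2b_j,\ (2b_j+M_v^{j-1}-X_v^j)^+\}.$$
Let $\mathcal F_j$ be generated by the offers in the first $j$ phases and the first $j-1$ lists of all vertices. It determines every $Y_v^j$ and is independent of the $j$-th lists. So, given $\mathcal F_j$, the $M_u^j$ are loads of independently thrown balls, with means
$$\lambda_u^j=\frac1d\sum_{v\to u}Y_v^j .$$
Put $\lambda_u^0=b_0$, $\zeta_j=2^{-j/2}t/10$ and $\eta_j=\zeta_1+\dots+\zeta_j<t/4$. Call $u$ *$j$-calm* if $\lambda_u^j\le b_j+\eta_j$. Every vertex is $0$-calm. For $j\in[J]$ define
$$W_v^j=(M_v^{j-1}-\lambda_v^{j-1})-(X_v^j-T_j).$$

Condition on $\mathcal F_{j-1}$ and suppose that $v$ is $(j-1)$-calm. Then $\lambda_v^{j-1}\le T_j$. Since $e^\theta-1-\theta\le\theta^2$ for $|\theta|\le1$, we get $\mathbb Ee^{\theta W_v^j}\le e^{2\theta^2T_j}$ for such $\theta$. Taking $\theta=\pm b_j/(8T_j)$ and using (2) gives
$$\mathbb P(W_v^j\ge b_j/2)\le p,\qquad\mathbb P(W_v^j\le-b_j/2)\le p,\qquad\text{where }p=e^{-t/96}. \tag{3}$$
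Put $\widetilde W_v=\max\{W_v^j,-b_j\}$. Then
$$Y_v^j\le b_j+\eta_{j-1}+\widetilde W_v,\qquad \mathbb Ee^{\theta\widetilde W_v}\le e^{2\theta^2T_j}+p\le e^{2\theta^2T_j+p}\quad(0\le\theta\le1).$$

*Calmness is very likely.* Suppose that all in-neighbours of $u$ are $(j-1)$-calm but $u$ is not $j$-calm. Since $u$ has at most $d$ in-neighbours, $\sum_{v\to u}\widetilde W_v>d\zeta_j$.

Condition on $\mathcal F_{j-1}$, integrate out the independent variables $X_v^j$, and apply (NA). With $\theta=\zeta_j/(4T_j)$, this event has probability at most
$$\exp(-\theta d\zeta_j+2d\theta^2T_j+\Delta p)\le\exp\Big(1-\frac{d\zeta_j^2}{8T_j}\Big)\le e^{1-t^2/1600}.$$
If $v$ fails to be $j$-calm for some $j$, then by tracing back along in-arcs we find such an event within distance $J$ of $v$. Therefore
$$\mathbb P(v\text{ is not }j\text{-calm for some }j)\le J\Delta^{J+1}e^{1-t^2/1600}\le e^{-t^2/2000}. \tag{4}$$

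*Abandoned arcs.* For $j\in[J]$, let $A_v^j$ be the event that $v$ is $(j-1)$-calm and $W_v^j\ge b_j/2$. If a $(j-1)$-calm vertex $v$ abandons a duty in phase $j$, then $W_v^j>T_j-\lambda_v^{j-1}\ge b_j/2$, so $A_v^j$ holds. Let $A_v^{J+1}$ be the event that $v$ is $J$-calm and $M_v^J\ge4t$.

For every $j\le J+1$ we have $\mathbb P(A_v^j\mid\mathcal F_{j-1})\le p$. This is (3) for $j\le J$. For $j=J+1$ it is Chernoff's bound, as calmness gives $\lambda_v^J\le5t/4$. By (NA), for every vertex set $S$,
$$\mathbb P\Big(\bigcap_{v\in S}A_v^j\ \Big|\ \mathcal F_{j-1}\Big)\le p^{|S|}.$$
Let $F'$ be the set of $v$ for which some $A_v^j$ holds. Since $A_v^j\in\mathcal F_j$, summing over assignments of phases to the vertices of $S$ gives $\mathbb P(S\subseteq F')\le((J+1)p)^{|S|}$.

Let $F''$ be the set of $v$ with $\rho_v>128t$ or $X_v^{J+1}<132t$. The variable $\rho_v$ is dominated by $\mathrm{Bin}(\ell,\ell/d)$, whose mean is at most $64t$. So vertices lie in $F''$ independently, each with probability at most $p$.

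A vertex of $F$ that is always calm lies in $F'\cup F''$. If $U\subseteq F'\cup F''$, then one of these two sets contains at least half of $U$. With (4), for $1\le|U|\le t$,
$$\mathbb P(U\subseteq F)\le te^{-t^2/2000}+2^{|U|+1}\big((J+1)p\big)^{|U|/2}\le e^{-\alpha t|U|}.\qquad\blacksquare$$

### 3.2 Repairing groups of defects

**Lemma 5.** *After the strategy of Lemma 4 and a further time $20t$, Builder can whp have a defect set of size at most $2ne^{-\alpha t^2/4}$.*

**Proof.** Link two vertices of $F$ if their distance is at most 2, and call the resulting components *groups*. A group is *small* if it has fewer than $t$ vertices, and *large* otherwise.

In a graph of maximum degree at most $\Delta^2$, each vertex lies in at most $(e\Delta^2)^t$ connected sets of size $t$. By Lemma 4, a given vertex therefore lies in a large group with probability at most $(e\Delta^2)^te^{-\alpha t^2}\le e^{-\alpha t^2/2}$.

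It follows that whp $|F|\le ne^{-\alpha t/2}$ and at most $ne^{-\alpha t^2/4}$ vertices lie in large groups. For $\Delta\to\infty$ this is Markov's inequality. For constant $\Delta$ it is Chebyshev's inequality, since by locality both counts have variance $O_\Delta(n)$. Condition on such an outcome.

By (1), we can give each small group $K$ its own $2t$ helpers. Put $\partial K=N(K)\setminus K$. The sets $K\cup\partial K$, over all groups, and the closed neighbourhoods $N[y]$, over all helpers $y$, are pairwise disjoint. Builder plays two periods of length $10t$. For all small groups $K$ simultaneously, he uses the offers as follows.

1. Each vertex of $\partial K$ joins itself to all helpers of $K$. Each neighbour of a helper of $K$ joins itself to all vertices of $K$.
2. Each helper of $K$ joins itself to the other helpers of $K$, and to the vertices of $\partial K$ to which it is not yet joined.

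Call a vertex *slow* if it has fewer than $3t$ offers in one of the periods. Vertices are slow independently, with probability at most $e^{-2t}$. The *workers* of $K$ are the vertices of $\partial K$ and of the sets $N[y]$ for its helpers $y$. There are at most $3t(\Delta+1)$ of them.

Suppose that fewer than $t$ workers of $K$ are slow. Then every helper of $K$ needs fewer than $3t$ offers in period 2. Also, at least $t$ helpers $y$ have no slow vertex in $N[y]$. In Builder's graph these helpers form a clique and are joined to all of $\partial K$. Their $H$-neighbours are joined to all of $K$.

Swap the vertices of $K$ with $|K|$ of these helpers. Every edge of $H$ at a swapped vertex is now built, so $K$ can be deleted from the defect set. By disjointness, the swaps for different groups do not interfere.

Small groups thus fail to be repaired independently, each with probability at most
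$$\binom{3t(\Delta+1)}{t}e^{-2t^2}\le e^{-t^2}.$$
The number of vertices in unrepaired small groups has mean at most $ne^{-t^2}$ and variance at most $tn$. By Markov's or Chebyshev's inequality as above, it is whp at most $ne^{-\alpha t^2/4}$. $\blacksquare$

### 3.3 The last defects

The next lemma is a version of the final phase of [1], with a weaker hypothesis.

**Lemma 6.** *Given a defect set of size at most $\Delta^{-20\Delta}n$, Builder can whp complete a copy of $H$ in time 1.*

**Proof.** We describe one iteration, starting from a defect set $F$ of size $f\ge1$. Put
$$x=f/n,\qquad s=\lceil x^{-3/4}\rceil,\qquad\tau=\Delta x^{1/(4\Delta)}\le\Delta^{-4}.$$
By (1), we can give each $v\in F$ its own $s$ helpers. Split $F$ into $\Delta+1$ independent sets and treat these in turn, each for time $\tau$.

While the set containing $v$ is treated, each helper $y$ of $v$ joins itself to the current images of $N(v)$, and each vertex of $N(y)$ joins itself to $v$. Say that $y$ *succeeds* if it has at least $\Delta$ offers and each of its neighbours has at least one. This has probability at least
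$$e^{-(\Delta+1)\tau}\tau^{2\Delta}/\Delta!\ \ge\ (\tau/\Delta)^{2\Delta}=x^{1/2}.$$
If some helper succeeds, swap it with $v$ at the end of the period and delete $v$ from $F$.

Different helpers use disjoint sets of clocks. So vertices remain in $F$ independently, each with probability at most $\exp(-x^{-1/4})\le x$. The probability that at least $f/2$ remain is at most $2^fx^{f/2}=(4f/n)^{f/2}$.

The sum of this bound over $1\le f\le\Delta^{-20\Delta}n$ is $o(1)$, as one sees by splitting at $f=\sqrt n$. So whp every iteration halves the defect set, until it is empty. The total time is then at most
$$(\Delta+1)\Delta\sum_{i\ge0}\big(2^{-i}\Delta^{-20\Delta}\big)^{1/(4\Delta)}=O(\Delta^{-2})\le1.\qquad\blacksquare$$

**Proof of Theorem 1.** By Lemmas 4 and 5, after time $\Delta/2+420t$ there is whp a defect set of size at most
$$2ne^{-\alpha t^2/4}\le ne^{-20g^2}\le n\max\{\Delta^{-20\Delta},\,n^{-20}\}.$$
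Either this set is empty or Lemma 6 applies. $\blacksquare$

## 4. The lower bound

We return to discrete rounds. We may assume that Builder's strategy is deterministic.

### 4.1 The graph

There is an absolute $h\in(0,1)$ such that, for every large even $N$, some triangle-free cubic graph $\Gamma$ on $N$ vertices satisfies
$$e(A,V(\Gamma)\setminus A)\ge h|A|\qquad\text{whenever }|A|\le N/2 .$$
Indeed, a random cubic graph has this expansion with probability tending to 1 [4]. It is triangle-free with probability bounded away from 0 [7, Chapter 9].

Fix $\varepsilon=10^{-5}h$ and $\gamma=10^{-4}$. Put $q=\lfloor(\Delta+1)/4\rfloor$ and $L=\lfloor\gamma g\rfloor$. Let $N$ be the even integer with $4q\le n-Nq<6q$. Note that $g\le2\sqrt{\Delta\log\Delta}$. By taking $c$ small and $\Delta_0$ large, we may therefore assume that $N$, $L$ and $q/L$ exceed any given absolute constant.

To construct $H$, replace each vertex $a$ of $\Gamma$ by a clique $Q_a$ of size $q$, called a *cluster*. For each edge $ab$ of $\Gamma$, join $Q_a$ completely to $Q_b$. The resulting $2q$-clique $Q_a\cup Q_b$ is a *block*. On the other $n-Nq$ vertices, the *remainder*, put the $(2q-1)$-th power of a cycle.

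All degrees are $4q-1$ or $4q-2$. So $H$ has maximum degree at most $\Delta$, and $e(H)\ge\Delta n/2-2n$. It suffices to show that whp Builder has no copy of $H$ after
$$T=e(H)+\lfloor\varepsilon^2Ln\rfloor$$
rounds, since $T\ge\Delta n/2+cgn$ for small $c$.

Call the last $Ln$ of these rounds *late*. Let $G_0$ and $G_1$ be Builder's graphs before and after the late rounds.

### 4.2 The position before the late rounds

Let $X_v$ be the number of late offers to $v$. Since $(X_v-2L)^+\le(X_v-L)^2/(4L)$, the sum $\sum_v(X_v-2L)^+$ has mean at most $n/4$. By the bounded-differences inequality, it is whp at most $n$.

If this holds, then any copy $H^*\subseteq G_1$ of $H$ has the following two properties.

* **(a)** At most $\varepsilon^2Ln$ edges of $G_0$ are not in $H^*$.
* **(b)** Every vertex set $A$ spans at most $2L|A|+n$ edges of $H^*$ that are not in $G_0$.

Here (a) holds because $e(G_1)\le T$, and (b) holds because each such edge uses a late offer to $A$.

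Properties (a) and (b) involve only $G_0$ and $H^*$. It therefore suffices to condition on an arbitrary history before the late rounds for which some copy $H^*$ in $K_n$ satisfies them, and to show that whp $G_1$ contains no copy of $H$ at all. Our estimates will be uniform in the history.

Fix such an $H^*$, depending only on $G_0$, and identify it with $H$. Call the edges of $G_0\setminus H$ *stray* and those of $H\setminus G_0$ *missing*. Since $e(G_0)\le T-Ln$, at least $(1-\varepsilon^2)Ln$ edges are missing.

**Lemma 7.** *There is a set $V^*\subseteq V(\Gamma)$ with $|V^*|\ge0.999N$ such that:*

* *for each $a\in V^*$, at most $\varepsilon Lq$ stray edges meet $Q_a$;*
* *every $A\subseteq V^*$ with $|A|\le N/4$ satisfies $e(A,V^*\setminus A)\ge h|A|/2$.*

**Proof.** This is a standard pruning argument. Let $D$ be the set of $a$ violating the first condition. By (a), $|D|\le2\varepsilon n/q\le3\varepsilon N$. Let $A_0$ be a largest subset of $V(\Gamma)\setminus D$ such that
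$$|A_0|\le N/2\qquad\text{and}\qquad e\big(A_0,V(\Gamma)\setminus(D\cup A_0)\big)\le h|A_0|/2.$$
Expansion gives $h|A_0|/2\le3|D|$, so $|D|+|A_0|\le N/1000$. Take $V^*=V(\Gamma)\setminus(D\cup A_0)$. If $A$ violated the second condition, then $A_0\cup A$ would contradict the choice of $A_0$. $\blacksquare$

A *core* cluster or block is one whose indices lie in $V^*$. A core block is *deficient* if it spans at least $Lq/10$ missing edges.

**Lemma 8.** *There are at least $N/10$ deficient blocks.*

**Proof.** Let $m$ be their number. Let $A$ be the union of the deficient blocks, the non-core blocks and the remainder. Then $|A|\le2qm+n/100$. The other blocks contain at most $(3N/2)(Lq/10)\le0.15Ln$ missing edges in total. So $A$ spans at least $0.8Ln$ missing edges. By (b),
$$2L(2qm+n/100)+n\ge0.8Ln,$$
which gives $m\ge n/(10q)\ge N/10$. $\blacksquare$

### 4.3 Any final copy uses almost every core block

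Call a vertex *busy* if it has more than $q/1000$ late offers. Let $Z$ be any vertex set containing all busy vertices. A *replacement* for a block $B$ is a $2q$-clique $K$ of $G_1-Z$ with $|K\cap B|\ge1.8q$. We allow $K=B$. The next lemma is deterministic.

**Lemma 9.** *If $G_1$ contains a copy $H'$ of $H$, then at most $100|Z|/h$ core blocks have no replacement.*

**Proof.** Call a cluster $Q_a$ of $H$ *matched* if some cluster $Q'$ of $H'$ has $|Q'\cap Q_a|\ge0.9q$. This defines a partial bijection between the clusters of $H$ and those of $H'$.

*Most clusters are matched.* At most $2Ln$ edges of $G_1$ lie outside $H$, so $H\triangle H'$ has at most $4Ln$ edges. Call a vertex *atypical* if it has degree at least $q$ in $H\triangle H'$ or lies in the remainder of $H'$. There are at most $8Ln/q+6q$ atypical vertices.

Vertices in one cluster have equal closed neighbourhoods. Since $\Gamma$ is cubic and triangle-free, vertices in different clusters have closed neighbourhoods differing in at least $2q$ vertices. Hence the typical vertices of a cluster of $H$ all lie in one cluster of $H'$. The number of unmatched clusters is thus at most
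$$\frac{8Ln/q+6q}{q/10}\le N/4 .$$

*Being matched propagates.* Suppose that the core cluster $Q_a$ is matched to $Q'$. Let $P$ be the union of $Q_a$ and its three neighbouring clusters in $H$. Define $P'$ in the same way from $Q'$ and $H'$. Call $Q_a$ *spoiled* if $P'$ meets $Z$. At most $4|Z|$ clusters are spoiled.

Suppose that $Q_a$ is not spoiled, and let $b\in V^*$ be a neighbour of $a$. We claim that $Q_b$ is matched and that $Q_a\cup Q_b$ has a replacement.

At most $4q^2/1000$ edges inside $P'$ were added in late rounds, and at most $2\varepsilon Lq\le q^2/1000$ stray edges meet $Q_a\cup Q_b$. Put $\sigma=q/50$. These two bounds give the following.

> $(*)$ Let $A_1\subseteq(Q_a\cup Q_b)\cap P'$ and $A_2\subseteq P'$ be disjoint, completely joined in $H'$, and joined by no edge of $H$. Then $|A_1||A_2|\le q^2/200$. So if one of them has size at least $q/4$, the other has size at most $\sigma$.

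Let $R=P\setminus(Q_a\cup Q_b)$. As $\Gamma$ is triangle-free, $H$ has no edge between $Q_b$ and $R$. In $H'$, each vertex of $Q'$ is adjacent to all other vertices of $P'$. We argue in three steps.

1. Applying $(*)$ to $(Q'\cap Q_a,\ P'\setminus P)$ gives $|P\setminus P'|=|P'\setminus P|\le\sigma$.
2. Applying it to $(Q_b\cap P',\ Q'\cap R)$ and to $(Q'\cap Q_b,\ R\cap P')$ gives $|Q'\cap R|\le\sigma$ and $|Q'\cap Q_b|\le\sigma$. Hence $|Q_a\setminus Q'|=|Q'\setminus Q_a|\le3\sigma$.
3. One of the three clusters $Q''$ adjacent to $Q'$ in $H'$ contains at least $(q-2\sigma)/3\ge q/4$ vertices of $Q_b$. Applying $(*)$ to $(Q''\cap Q_b,\ Q''\cap R)$ gives $|Q''\cap R|\le\sigma$.

Therefore
$$|Q''\setminus Q_b|\le|P'\setminus P|+|Q_a\setminus Q'|+|Q''\cap R|\le5\sigma=q/10 .$$
So $Q_b$ is matched to $Q''$, and $Q'\cup Q''$ is a replacement for $Q_a\cup Q_b$. This proves the claim.

Let $A\subseteq V^*$ index the unmatched core clusters. By the claim, every edge from $A$ to $V^*\setminus A$ ends at a spoiled cluster. Lemma 7 gives $h|A|/2\le12|Z|$. A core block with no replacement contains an unmatched or spoiled cluster. So there are at most $3(|A|+4|Z|)\le100|Z|/h$ such blocks. $\blacksquare$

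### 4.4 Vertices that can enter a block

Let $B$ be a core block and let $v\notin B$. At any moment from the start of the late rounds, the *weight* of $v$ counts the edges between $v$ and $B$ that are not in $H$ and that either belong to $G_0$ or were added on a late offer to their end in $B$.

Call $v$ a *rival* of $B$ once its weight is at least $q/2$. It is an *old* rival if this holds before the late rounds. Call $B$ *flooded* if one of its two clusters receives more than $2Lq$ late offers. Then:

* **(R1)** $B$ has at most $4\varepsilon L$ old rivals.
* **(R2)** If $B$ is not flooded, it has at most $9L$ rivals at the end.
* **(R3)** If $K$ is a replacement for $B$, then every $v\in K\setminus B$ is a rival at the end.

Indeed, the total weight starts at no more than $2\varepsilon Lq$, and it grows by at most $4Lq$ if $B$ is not flooded. For (R3), triangle-freeness shows that $v$ has at most $q$ $H$-neighbours in $B$. As $v$ is not busy, its weight is at least $1.8q-q-q/1000$.

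By passing to subsequences, we may treat the following two cases separately.

### 4.5 The case $\log\Delta\le\sqrt{\log n}$

Here $N=n^{1-o(1)}$ and
$$L^2\le4\gamma^2\min\{\Delta\log\Delta,\ \log n\}. \tag{5}$$

For each deficient block $B$ we define a growing set $M_B$ of disjoint pairs of vertices. The block spans at least $Lq/10$ missing edges, and fewer than $2q$ of them meet any one vertex. So it contains $\lceil L/40\rceil$ disjoint missing edges. These are the *initial pairs* of $M_B$.

Suppose that $v$ becomes a rival of $B$ in a late round. If $|M_B|<10L$, and some $z\in B$ is neither covered by $M_B$ nor currently adjacent to $v$, add one such pair $vz$ to $M_B$.

This addition always takes place if $B$ is not flooded and $v$ is not busy. The size condition holds by (R2). Also, at that moment $v$ has at most $q+\lceil q/2\rceil+q/1000<2q-20L$ neighbours in $B$.

Call a vertex *popular* once it is covered by more than $\sqrt n$ of the sets $M_B$. Counted with multiplicity, these sets cover at most $20L\cdot3N/2\le n$ vertices. So at most $\sqrt n$ vertices ever become popular.

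For a late round $r$, let $v_r$ be the offered vertex. Let $S_B(r)$ be the set of vertices that, just before round $r$, are covered by $M_B$ and are not popular. Call $B$ *frozen* if $v_r\notin S_B(r)$ for all late $r$.

**Lemma 10.** *Whp at least $Ne^{-40L^2}/20$ deficient blocks are frozen.*

**Proof.** Define
$$\Lambda_B=\prod_{r\text{ late}}\frac{\mathbf 1[v_r\notin S_B(r)]}{1-|S_B(r)|/n}.$$
Each factor has conditional mean 1 given the earlier rounds, so $\mathbb E\Lambda_B=1$. Also
$$0\le\Lambda_B\le(1-20L/n)^{-Ln}\le e^{40L^2}.$$

Define $\Lambda_{B,B'}$ in the same way from the sets $S_B(r)\cup S_{B'}(r)$. It also has mean 1. Say that the ordered pair $(B,B')$, possibly with $B=B'$, *collides* if $S_B(r)\cap S_{B'}(r)\ne\varnothing$ for some $r$. If it does not collide, then $\Lambda_B\Lambda_{B'}\le\Lambda_{B,B'}$, because $(1-x)(1-y)\ge1-x-y$ for $x,y\ge0$.

Let $k_v$ be the number of blocks $B$ with $v\in S_B(r)$ for some $r$. The sets $M_B$ only grow, so the definition of popularity gives $k_v\le\sqrt n$. Also $\sum_vk_v\le n$. In every outcome, therefore, at most $\sum_vk_v^2\le n^{3/2}$ pairs collide.

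Let $m\ge N/10$ be the number of deficient blocks. By the above and (5),
$$\mathbb E\Big(\sum_B\Lambda_B\Big)^2\le m^2+n^{3/2}e^{80L^2}=(1+o(1))m^2 .$$
By Chebyshev's inequality, whp $\sum_B\Lambda_B\ge m/2$. Only frozen blocks contribute to this sum, and each contributes at most $e^{40L^2}$. $\blacksquare$

Let $Z$ consist of the busy vertices and the vertices that are popular at the end. A given vertex is busy with probability at most
$$(1000eL/q)^{q/1000}\le\exp(-10^{-5}\Delta\log\Delta).$$
A given cluster has more than $2Lq$ late offers with probability at most $e^{-Lq/3}$. By (NA) and Chebyshev's inequality, each of the two corresponding counts is whp at most twice its mean plus $\sqrt n$.

So whp the sum of $100|Z|/h$ and the number of flooded blocks is
$$O\big(ne^{-10^{-5}\Delta\log\Delta}+ne^{-Lq/3}+\sqrt n\big).$$
This is less than $Ne^{-40L^2}/20$, by (5), the bound $N\ge n/\Delta$, and the fact that $q/L$ is large.

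Suppose that these likely events and that of Lemma 10 hold, and that $G_1$ contains a copy of $H$. By Lemma 9, some deficient block $B$ is frozen, is not flooded, and has a replacement $K$.

No pair of $M_B$ lies inside $K$. Such a pair would have been a non-edge when it entered $M_B$. Its ends never become popular, so neither was offered afterwards, and it would still be a non-edge.

Hence each initial pair contains a vertex of $B\setminus K$. Moreover, by (R3), each $v\in K\setminus B$ other than an old rival was paired with a vertex of $B$, and this partner lies outside $K$. All these vertices of $B\setminus K$ are distinct. By (R1),
$$|B\setminus K|\ge L/40+|K\setminus B|-4\varepsilon L>|K\setminus B| .$$
This contradicts $|B|=|K|$.

### 4.6 The case $\log\Delta>\sqrt{\log n}$

Here $q\to\infty$, $n\le\exp(\log^2\Delta)$ and $L\le2\gamma\log\Delta$. Fix one deficient block $B$. If $B$ contains $\lceil\sqrt q\rceil$ disjoint missing edges, fix such a matching $M$.

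Call a vertex $v\in[n]$ *poor* if in $G_0$ it has at least $\sqrt q$ non-neighbours in $B\setminus\{v\}$. Call a vertex *silent* if it has no late offer. Any one or two given vertices are all silent with probability at least $(1-2/n)^{Ln}\ge q^{-0.1}$.

By (NA), Chernoff's bounds and a union bound over the vertices, the following hold whp.

1. Every vertex has at most $q^{0.1}$ late offers, and $B$ is not flooded.
2. Every poor vertex $v$ has at least $q^{0.3}$ silent $G_0$-non-neighbours in $B\setminus\{v\}$.
3. If $M$ is defined, at least $q^{0.3}$ of its edges have both ends silent.

In items 2 and 3 the means are at least $q^{0.4}$, so each failure probability is $\exp(-\Omega(q^{0.4}))=o(1/n)$.

Suppose that these hold and that $G_1$ contains a copy of $H$. No vertex is busy, so Lemma 9 with $Z=\varnothing$ gives a replacement $K$ for $B$. By (R2) and (R3), $|B\setminus K|=|K\setminus B|\le9L$.

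By items 1 and 2, a poor vertex is non-adjacent in $G_1$ to at least $q^{0.3}-q^{0.1}>9L$ other vertices of $B$. So $K$ contains no poor vertex. Every $v\in K\setminus B$ thus sends at least $q-\sqrt q$ stray edges to $B$, and is an old rival. By (R1), $|B\setminus K|\le4\varepsilon L$.

It follows that $B\cap K$ spans at least $Lq/10-8\varepsilon Lq\ge Lq/20$ missing edges. Fewer than $\sqrt q$ of them meet any one vertex. So they contain a matching of size at least $L\sqrt q/40\ge\lceil\sqrt q\rceil$, and $M$ is defined.

By item 3, $B$ contains at least $q^{0.3}$ disjoint non-edges of $G_1$. Each has an end outside $K$, which contradicts $|B\setminus K|\le9L$. This completes the proof of Theorem 2. $\blacksquare$

## 5. The tree process

We use two facts from [1, Lemmas 8.3 and 8.4]. Let $\mathcal T$ be the edge set of a uniform spanning tree of $K_n$, and let $S$ be a set of edges.

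* **(T1)** $\mathbb P(S\cap\mathcal T=\varnothing)\le e^{-|S|/n}$.
* **(T2)** If $|S|\le n/4$ and $e\in S$, then $\mathbb P(S\cap\mathcal T=\{e\})\ge1/n$.

As in [1], (T2) and Poisson thinning have the following consequence. Let rounds occur at rate $n$, fix $S$ with $|S|\le n/4$, and accept $e$ exactly when the offered tree meets $S$ in $\{e\}$. Then, in time $\tau$, the edges of $S$ are accepted independently, each with probability at least $1-e^{-\tau}$. We call this *requesting $S$ for time $\tau$*.

**Proof of Theorem 3.** We use the terminology of Section 3.

*Stage 1.* Fix an embedding. Accept an unbuilt edge of $H$ whenever possible, until at most $m=\lfloor n\Delta^{-8}\rfloor$ remain. When $s$ remain, (T1) shows that the wait for the next edge is dominated by a geometric variable of mean $1/(1-e^{-s/n})\le1+n/s$.

So the number of rounds is dominated by a sum of independent geometric variables with mean at most $e(H)+n(1+9\log\Delta)$. The variance of this sum is
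$$O\big(\Delta n+n^2/(m+1)\big)=o(n^2\log^2\Delta).$$
Thus whp the stage takes $e(H)+O(n\log\Delta)$ rounds. It leaves a defect set $F$ with $|F|\le n\Delta^{-8}$.

*Stage 2.* By (1), we can give each $v\in F$ its own $\Delta^2$ helpers. For each $v\in F$ and each helper $y$ of $v$, put into $S$:

* all pairs from $v$ to $N(y)$;
* all pairs from $y$ to $N(v)$ and to the helpers of vertices in $N(v)\cap F$.

Then $|S|\le3\Delta^5|F|\le n/4$. Request $S$ for time $\log(4\Delta)$.

Now consider the vertices $v\in F$ in order. Given the earlier swaps, swapping $v$ with a helper $y$ requires at most $2\Delta$ specified pairs of $S$. They have all been accepted with probability at least $1/2$. Each of them has an end in $N[y]$, and no pair examined for an earlier helper does. So each such test uses fresh randomness.

Swap $v$ and delete it from $F$ if some helper passes the test. Conditionally on the earlier tests, $v$ remains with probability at most $2^{-\Delta^2}$. The size of the new defect set is thus dominated by $\mathrm{Bin}(n,2^{-\Delta^2})$. It is whp at most $\Delta^{-20\Delta}n$, by Markov's inequality if $\Delta\to\infty$ and by Chebyshev's inequality otherwise.

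*Stage 3.* Follow the proof of Lemma 6, requesting in each period the pairs needed by the helpers. There are at most $2\Delta sf\le n/4$ such pairs. Different helpers need disjoint sets of pairs, so they succeed independently. Each succeeds with probability at least
$$(1-e^{-\tau})^{2\Delta}\ge(\tau/\Delta)^{2\Delta}=x^{1/2}.$$
The rest of that proof applies unchanged.

Stages 2 and 3 take time $O(\log\Delta)$, and hence whp $O(n\log\Delta)$ rounds. $\blacksquare$

## References

[1] M. Anastos, M. Collares, J. Erde, M. Kang, D. Schmid and G. B. Sorkin, *Optimally building spanning graphs in semirandom graph processes*, arXiv:2509.26028 (2025).

[2] O. Ben-Eliezer, L. Gishboliner, D. Hefetz and M. Krivelevich, *Very fast construction of bounded-degree spanning graphs via the semi-random graph process*, Random Structures & Algorithms 57 (2020); arXiv:1907.08031.

[3] O. Ben-Eliezer, D. Hefetz, G. Kronenberg, O. Parczyk, C. Shikhelman and M. Stojaković, *Semi-random graph process*, Random Structures & Algorithms 56 (2020), 648–675.

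[4] B. Bollobás, *The isoperimetric number of random regular graphs*, European Journal of Combinatorics 9 (1988), 241–244.

[5] S. Burova and L. Lichev, *The semi-random tree process*, European Journal of Combinatorics 126 (2025), 104120.

[6] D. Dubhashi and D. Ranjan, *Balls and bins: a study in negative dependence*, Random Structures & Algorithms 13 (1998), 99–124.

[7] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.

[8] O. Parczyk and E. Schinzel, *Triangle factors in the semi-random graph process*, arXiv:2611.13959 (2026).
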